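\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\leqn}{\stackrel{\mathrm{n}}{\leq}}
\newcommand{\eqn}{\stackrel{\mathrm{n}}{=}}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{rmk}{Remark}[section]

\title{A short proof that $T^2$-hypersurfaces are not asymptotically maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

A. Harnack's bound on the number of components of a real plane curve has a counterpart in every dimension, the Smith-Thom inequality. A basic test for a method of constructing real algebraic hypersurfaces is how close to this bound it can get.

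All homology groups below have coefficients in $\Z_2$. We put $b_i(X)=\dim H_i(X)$ and $b_*(X)=\sum_i b_i(X)$. For quantities attached to a hypersurface of degree $m$ in $\P^n$, the notation $X\leqn Y$ stands for $X\leq Y+Cm^{n-1}$ with a constant $C$ independent of $m$, and $X\eqn Y$ means that this holds in both directions. In everything we prove, $C$ depends on $n$ only.

\begin{thm*}
\textbf{(Smith-Thom inequality)} The real and complex parts of a non-singular real algebraic hypersurface $A$ of degree $m$ in $\P^n$ satisfy $b_*(\R A)\leq b_*(\C A)\eqn m^n$.
\end{thm*}

\begin{defin}
An infinite family $(A_m)$ of non-singular real algebraic hypersurfaces in $\P^n$, with $\deg A_m=m$, is \textit{asymptotically maximal} if $b_*(\R A_m)\eqn m^n$.
\end{defin}

O. Viro's combinatorial patchworking (\cite{viro}) builds a hypersurface from a lattice triangulation with signed vertices. When the triangulation is primitive, the method yields asymptotically maximal families in all dimensions, by work of I. Itenberg and Viro (\cite{iv}), and each Betti number is bounded in terms of Hodge numbers, by work of A. Renaudineau and K. Shaw (\cite{rs}). For arbitrary triangulations, Itenberg and E. Shustin obtained bounds for surfaces in $\P^3$ (\cite{is}). A. Demory recently considered the $T^2$\textit{-hypersurfaces}, for which all vertices of the triangulation have even coordinates, and proved the following result.

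\begin{thm*}
\textbf{(\cite{demory}, Theorem 4.3)} For $n>2$, there is a constant $c_n>0$ such that $T^2$-hypersurfaces of degree $m$ in $\P^n$ satisfy $b_*(\R A)\leqn (1-c_n)m^n$. Thus they form no asymptotically maximal family.
\end{thm*}

Demory's proof rests on the description, due to Itenberg and Shustin, of the critical points of patchworked polynomials. It treats separately triangulations with few and with many vertices. The second case requires an induction in the star of each vertex and an arithmetic property of adjacent primitive simplices. Balancing the two resulting estimates gives $c_n=\frac{2}{(2n+3)\,n!}$.

We give a direct proof, which needs none of these steps and yields a better constant.

\begin{thm*}
\textbf{\ref{thm_main}} Let $n\geq 2$. Every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[
b_*(\R A)\leqn m^n-\frac{m^n}{2n+1}\eqn b_*(\C A)-\frac{m^n}{2n+1}.
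\]
In particular, no family of $T^2$-hypersurfaces in $\P^n$ is asymptotically maximal.
\end{thm*}

The proof uses only Viro's theorem and elementary algebraic topology. We add the simplices of the triangulation one at a time. Each of them creates at most one homology class, and, away from the boundary, a simplex that creates a class of dimension at most $n-2$ has a neighbour that creates none (Lemma \ref{lem_neighbour}). The lattice serves only to bound the number of simplices.

The framework of this argument is not new. The order in which the simplices are added is the shelling of H. Bruggesser and P. Mani (\cite{bruggessermani}). Shellings were applied to full subcomplexes by L. Cai and S. Choi (\cite{caichoi}). The distinction between simplices that create a class and simplices that kill one is that of C. Delfinado and H. Edelsbrunner (\cite{de}). For curves, a procedure of Itenberg that adds triangles successively is described and extended in \cite{demorycurves}. Finally, the idea of searching the star of a monochromatic face for a simplex that contributes nothing comes from \cite{demory}, Section 4.2. Our contribution is Lemma \ref{lem_neighbour}: if one counts created classes instead of critical points, this search succeeds at the first step.

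The same framework also gives the following statement. It implies the bounds on non-negative linear combinations of Betti numbers that form the other general restriction in \cite{demory} (Theorem 4.1 there).

\begin{thm*}
\textbf{\ref{thm_hodge}} Let $n\geq 2$ and $0\leq i\leq n-1$. Every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies $b_i(\R A)\leqn h^{i,n-1-i}(\C A)$.
\end{thm*}

Section \ref{sec_prelim} reduces the problem to one about a simplicial complex, which is studied in Section \ref{sec_triang}. Both theorems are deduced in Section \ref{sec_bounds}.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Patchworking and $T^2$-hypersurfaces}

Fix $n\geq 2$ and an even degree $m=2d$, and put $\Delta=\{x\in(\R_{\geq0})^n \mid x_1+\dots+x_n\leq d\}$. Let $\tau$ be a \textit{convex} triangulation of $\Delta$ with integer vertices: its $n$-simplices are the domains of linearity of a convex piecewise-linear function $\nu:\Delta\to\R$. Give each vertex $v$ of $\tau$ a sign $\mu(v)=\pm1$.

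\begin{defin}
The $T^2$\textit{-hypersurface} associated with these data is the hypersurface $A$ of degree $m$ in $\P^n$ with affine equation $\sum_v\mu(v)t^{\nu(v)}x^{2v}=0$, where $t>0$ is small enough.
\end{defin}

Extend $\mu$ to a function $\Delta\to[-1,1]$ that is affine on each simplex, and let $\Gamma$ be its zero set. It has one convex cell for each simplex of $\tau$ carrying both signs. Take the union of the $2^n$ images of $\Gamma$ under changes of signs of the coordinates, and identify antipodal points lying on $\{|x_1|+\dots+|x_n|=d\}$. Call the resulting space $\widetilde\Gamma$. Since all exponents are even, the sign distribution is the same in every orthant, and Viro's theorem reads as follows.

\begin{thm}
\label{thm_viro}
\textbf{(\cite{viro})} The hypersurface $A$ is non-singular and $\R A$ is homeomorphic to $\widetilde\Gamma$.
\end{thm}

\begin{rmk}
\label{rmk_volume}
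A lattice $n$-simplex has volume at least $\frac{1}{n!}$, so the number $N$ of $n$-simplices of $\tau$ is at most $d^n$. The same argument in each facet of $\Delta$ shows that at most $(n+1)d^{n-1}$ simplices of dimension $n-1$ lie in $\partial\Delta$.
\end{rmk}

\subsection{The monochromatic subcomplex}

\begin{nota}
A simplex of $\tau$ is \textit{monochromatic} if all its vertices have the same sign. These simplices form a complex $K=K^+\sqcup K^-$, where $K^+$ contains the positive vertices and $K^-$ the negative ones.
\end{nota}

\begin{lem}
\label{lem_reduction}
For every $i\geq0$, one has $b_i(\R A)\leqn 2^n b_i(K)$.
\end{lem}

\begin{proof}
Put $\partial\Gamma=\Gamma\cap\partial\Delta$, and let $Y\subset\widetilde\Gamma$ be the union of the copies of $\partial\Gamma$. The copies of $\Gamma$ are glued along $Y$ only, so $H_i(\widetilde\Gamma,Y)$ is the direct sum of $2^n$ copies of $H_i(\Gamma,\partial\Gamma)$. By Remark \ref{rmk_volume}, the complexes $Y$ and $\partial\Gamma$ have at most $Cm^{n-1}$ cells. The exact sequences of the two pairs give $b_i(\R A)=b_i(\widetilde\Gamma)\eqn 2^nb_i(\Gamma)$.

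The polyhedra $\{\mu\geq0\}$ and $\{\mu\leq0\}$ cover $\Delta$ and meet along $\Gamma$. They deformation retract onto $K^+$ and $K^-$, along the segments that join the positive and the negative face of each simplex. As $H_{i+1}(\Delta)=0$, the Mayer-Vietoris sequence gives $b_i(\Gamma)\leq b_i(K)$.
\end{proof}

\section{Triangulations and productive simplices}
\label{sec_triang}

\subsection{Ordering the simplices}

We identify each simplex with its set of vertices. On each $n$-simplex of $\tau$, the function $\nu$ agrees with an affine function, and these affine functions are distinct. Pick a point $O\in\Delta$ at which they take distinct values. Number the $n$-simplices $\sigma_1,\dots,\sigma_N$ so that the corresponding affine functions satisfy $\ell_1(O)>\dots>\ell_N(O)$.

\begin{nota}
A face of $\sigma_j$, possibly empty, is \textit{old} in $\sigma_j$ if it lies in some $\sigma_k$ with $k<j$, and \textit{new} otherwise. Let $R_j$ be the set of vertices $v\in\sigma_j$ such that $\sigma_j\setminus\{v\}$ is old in $\sigma_j$.
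\end{nota}

The next lemma is the classical fact that this order is a shelling. We include a proof for completeness.

\begin{lem}
\label{lem_shelling}
\textbf{(\cite{bruggessermani})} A face $F$ of $\sigma_j$ is new if and only if $R_j\subset F$. In particular, $R_j\neq\emptyset$ for $j\geq2$.
\end{lem}

\begin{proof}
If $F$ misses a vertex of $R_j$, then it is old by definition. Conversely, let $F\subset\sigma_k$ with $k<j$. The affine function $\ell_k-\ell_j$ is non-positive on $\sigma_j$, zero on $F$ and positive at $O$. Hence, for some $v\in\sigma_j\setminus F$, the barycentric coordinate $\lambda_v$ of $\sigma_j$ is negative at $O$. Since $O\in\Delta$, the face $\sigma_j\setminus\{v\}$ is not in $\partial\Delta$, so it lies in a second simplex $\sigma_r$. The function $\ell_r-\ell_j$ is a negative multiple of $\lambda_v$, and is therefore positive at $O$. Thus $r<j$ and $v\in R_j\setminus F$.
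\end{proof}

\subsection{Productive simplices}

Let $K_j$ be the complex formed by the monochromatic faces of $\sigma_1,\dots,\sigma_j$, so that $K_N=K$.

\begin{defin}
A simplex $\sigma_j$ with $j\geq2$ is \textit{productive} if
\begin{itemize}
\item[(a)] $R_j$ is the set of all positive vertices, or the set of all negative vertices, of $\sigma_j$;
\item[(b)] the simplex $R_j$ appears in a simplicial cycle of $K_j$.
\end{itemize}
Its \textit{index} is then $\dim R_j$. We write $p_i$ for the number of productive simplices of index $i$.
\end{defin}

Homology is unreduced, so every vertex is a cycle. Condition (a) is the analogue of the criticality condition of \cite{is}.

\begin{lem}
\label{lem_morse}
For every $i\geq0$, one has $b_i(K)\leq p_i+2$.
\end{lem}

\begin{proof}
The complex $K_1$ consists of at most two disjoint simplices. For $j\geq2$, by Lemma \ref{lem_shelling}, one passes from $K_{j-1}$ to $K_j$ by adding the monochromatic faces of $\sigma_j$ that contain $R_j$. If $R_j$ carries both signs, nothing is added. Otherwise, let $\alpha$ be the largest monochromatic face of $\sigma_j$ containing $R_j$.

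If $\alpha\neq R_j$, then $\alpha$ is attached to $K_{j-1}$ along its faces that do not contain $R_j$. These form a cone with apex any vertex of $\alpha\setminus R_j$, so the homology does not change.

If $\alpha=R_j$, then (a) holds and $R_j$ is the only simplex added. If (b) holds too, the Betti number in dimension $\dim R_j$ increases by one and the others are unchanged. If (b) fails, there is no new cycle and no Betti number increases.
\end{proof}

\begin{lem}
\label{lem_neighbour}
Let $\sigma_j$ be productive of index at most $n-2$, with no $(n-1)$-face in $\partial\Delta$. Then $\sigma_j$ shares an $(n-1)$-face with a non-productive simplex $\sigma_k$ such that $k>j$ and $\#R_k\leq n$.
\end{lem}

\begin{proof}
We may assume that $R_j$ is the set of positive vertices of $\sigma_j$. The first $n$-simplex containing $R_j$ is $\sigma_j$. It is not the only one, because $\sigma_j$ has no $(n-1)$-face in $\partial\Delta$. Let $\sigma_k$ be the second one.

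The face $R_j$ is old in $\sigma_k$, so there is a vertex $v\in R_k\setminus R_j$. The face $\sigma_k\setminus\{v\}$ is old and contains $R_j$, so it lies in $\sigma_j$. Thus $\sigma_k\setminus\{v\}=\sigma_j\cap\sigma_k$. This determines $v$, whence
\[
v\in R_k\subset R_j\cup\{v\}.
\]
In particular $\#R_k\leq n$, since $\#R_j\leq n-1$.

Suppose that $\sigma_k$ is productive. The face $\sigma_j\cap\sigma_k$ has $n$ vertices, so one of them is outside $R_j$. That vertex is negative and is not in $R_k$. By (a), the set $R_k$ must then consist of all positive vertices of $\sigma_k$, so $R_k=R_j\cup\{v\}$. Among $\sigma_1,\dots,\sigma_k$, only $\sigma_j$ and $\sigma_k$ contain $R_j$. Hence $R_k$ is the only simplex of $K_k$ that strictly contains $R_j$. Every chain of $K_k$ in which $R_k$ appears therefore has $R_j$ in its boundary, which contradicts (b).
\end{proof}

\section{Bounds on the Betti numbers}
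\label{sec_bounds}

\subsection{The total Betti number}

\begin{thm}
\label{thm_main}
Let $n\geq 2$. Every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[
b_*(\R A)\leqn m^n-\frac{m^n}{2n+1}\eqn b_*(\C A)-\frac{m^n}{2n+1}.
\]
In particular, no family of $T^2$-hypersurfaces in $\P^n$ is asymptotically maximal.
\end{thm}

\begin{proof}
A simplex $\sigma_k$ shares an $(n-1)$-face with exactly $\#R_k$ earlier $n$-simplices. So each non-productive simplex arises in Lemma \ref{lem_neighbour} from at most $n$ productive ones. By Remark \ref{rmk_volume}, it follows that
\[
\sum_{i=0}^{n-2}p_i\leqn n\Big(d^n-\sum_{i=0}^{n-1}p_i\Big),
\qquad\text{that is,}\qquad
(n+1)\sum_{i=0}^{n-2}p_i+np_{n-1}\leqn nd^n.
\]
Lemmas \ref{lem_reduction} and \ref{lem_morse} give $b_i(\R A)\leqn 2^np_i$. Multiplying by $2^n$, we get
\begin{equation}
\label{eq_main}
(n+1)\,b_*(\R A)-b_{n-1}(\R A)\leqn nm^n.
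\end{equation}
As $\R A$ is a closed manifold of dimension $n-1\geq1$, we have $2b_{n-1}(\R A)=b_0(\R A)+b_{n-1}(\R A)\leq b_*(\R A)$. Hence $(n+\frac12)\,b_*(\R A)\leqn nm^n$, which is the desired inequality.
\end{proof}

\subsection{Individual Betti numbers}

This subsection is not needed for Theorem \ref{thm_main}. Define the integers $h_k^*$ by
\[
\sum_{r\geq0}\#(r\Delta\cap\Z^n)\,z^r=\frac{\sum_k h_k^*z^k}{(1-z)^{n+1}}.
\]
We use an inequality of U. Betke and P. McMullen, which has a short standard proof in our setting.

\begin{lem}
\label{lem_hstar}
\textbf{(\cite{betkemcmullen})} The number of indices $j$ such that $\#R_j=k$ is at most $h_k^*$. Moreover, $h_k^*$ is the number of points of $\{0,\dots,d-1\}^{n+1}$ with coordinate sum $kd$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_shelling}, the cone over $\Delta\times\{1\}\subset\R^{n+1}$ is the disjoint union of the sets
\[
C_j=\Big\{\sum_{v\in\sigma_j}\lambda_v\,(v,1)\;\Big|\;\lambda_v>0\text{ for }v\in R_j,\ \lambda_v\geq0\text{ for }v\notin R_j\Big\}.
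\]
Let $\Pi_j\subset C_j$ be given by $\lambda_v\leq1$ for $v\in R_j$ and $\lambda_v<1$ for $v\notin R_j$. Every integer point of $C_j$ is, in a unique way, the sum of an integer point of $\Pi_j$ and a non-negative integer combination of the vectors $(v,1)$, $v\in\sigma_j$. So $h_k^*$ counts the integer points of $\bigcup_j\Pi_j$ with last coordinate $k$. The first claim follows, since $\Pi_j$ contains $\sum_{v\in R_j}(v,1)$. For the second claim, apply the same count to the triangulation whose only $n$-simplex is $\Delta$, using the coordinates $d\lambda_v$.
\end{proof}

\begin{thm}
\label{thm_hodge}
Let $n\geq 2$ and $0\leq i\leq n-1$. Every $T^2$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies $b_i(\R A)\leqn h^{i,n-1-i}(\C A)$.
\end{thm}

\begin{proof}
Lemmas \ref{lem_reduction}, \ref{lem_morse} and \ref{lem_hstar} give $b_i(\R A)\leqn2^np_i\leq2^nh_{i+1}^*$. By P. Griffiths' description of the Hodge numbers (\cite{griffiths}), $h^{i,n-1-i}(\C A)$ differs by at most one from the number of points of $\{1,\dots,m-1\}^{n+1}$ with coordinate sum $(i+1)m$.

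Let $H$ be the $n$-dimensional lattice polytope formed by the points of $[0,1]^{n+1}$ with coordinate sum $i+1$. Up to errors of order $m^{n-1}$, the numbers $h^*_{i+1}$ and $h^{i,n-1-i}(\C A)$ count the integer points of $dH$ and of $mH=2dH$ respectively. Hence $2^nh_{i+1}^*\eqn h^{i,n-1-i}(\C A)$.
\end{proof}

\begin{rmk}
The constant in Theorem \ref{thm_main} is not sharp. For curves, Proposition 5.2 of \cite{demory} gives $b_*(\R A)\leq\frac23m^2$. For $n\geq3$, inserting in (\ref{eq_main}) the bound $b_{n-1}(\R A)\leqn\frac{m^n}{n!}$ from Theorem \ref{thm_hodge} improves $\frac{1}{2n+1}$ to $\frac{1}{n+1}\left(1-\frac1{n!}\right)$. We do not know the best constant for $n\geq3$.
\end{rmk}

\end{document}
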